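\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\FS}{\omega_{\rm FS}}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title[A Bochner identity for projective bundles]
{A Bochner identity for K\"ahler metrics on projective bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman proved that the
projectivization of a holomorphic vector bundle $E$ over a compact curve of
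genus $\ge 2$ carries a K\"ahler metric of constant scalar curvature exactly
when $E$ is polystable. We give a short proof, valid in genus $\ge 1$, in
every rank and in every K\"ahler class. The Bochner formula and two
intersection numbers show that, for such a metric, the projection to the
curve has parallel differential. No deformation theory, uniqueness theorem or
K-stability is needed. A weighted form of the same identity shows that an
extremal K\"ahler metric can exist only if $E$ is a direct sum of stable
bundles.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric on a compact complex manifold is \emph{extremal}, in the
sense of Calabi~\cite{cal-one}, when the gradient of its scalar curvature is
holomorphic. The basic examples are the metrics of constant scalar curvature
(CSC). Their existence is tied to algebro-geometric stability, and projective
bundles over a curve are a natural place to see this, because there stability
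has a classical meaning.

Let $E$ be a holomorphic vector bundle of rank $m$ over a compact connected
complex curve $\Sigma$ of genus $\ge 1$, and let $p\colon P(E)\to\Sigma$ be
its bundle of lines. Recall that $E$ is \emph{stable} if every proper non-zero
subbundle has smaller slope (degree divided by rank), and \emph{polystable} if
it is a direct sum of stable bundles of one slope. We use the theorem of
Narasimhan and Seshadri~\cite{NS,Do-NS,kobayashi} in the following form, where
$\tilde\Sigma$ is the universal cover. \emph{The bundle $E$ is polystable if
and only if there is a biholomorphism over $\Sigma$
\begin{equation}\label{flat}
P(E)\cong\tilde\Sigma\times_\sigma\C P^{m-1}
\quad\text{for some representation }\sigma\colon\pi_1(\Sigma)\to PU(m).
\end{equation}}%
Condition \eqref{flat} says that $E$ has a projectively flat hermitian
metric.\footnote{Such a metric induces a flat $PU(m)$-connection on $P(E)$.
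Conversely, lift the flat local trivializations in \eqref{flat} to holomorphic
frames of $E$. The metrics making these frames orthonormal are pointwise
proportional on overlaps, so a partition of unity gives a metric on $E$ which
is locally conformal to a flat one.}

Our purpose is to give a simple proof of the following result, which for genus
$\ge2$ is the main theorem of
Apostolov--Calderbank--Gauduchon--T\o nnesen-Friedman~\cite[Thm.~1]{ACGT}.

\begin{thm}\label{main}
For a holomorphic vector bundle $E$ over a compact curve of genus $\ge1$, the
following are equivalent.
\begin{enumerate}
\item[(i)] Some K\"ahler class on $P(E)$ contains a CSC K\"ahler metric.
\item[(ii)] Every K\"ahler class on $P(E)$ contains a CSC K\"ahler metric.
\item[(iii)] $E$ is polystable.
\end{enumerate}
\end{thm}

\begin{rem}
It has long been known that (iii)$\Rightarrow$(ii) follows directly from
\eqref{flat}. The substance of the theorem is (i)$\Rightarrow$(iii). For that
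implication we need only the elementary half of the Narasimhan--Seshadri
theorem, namely that projectively flat hermitian bundles are polystable.
\end{rem}

In rank two, (i)$\Rightarrow$(iii) was proved by Burns--de
Bartolomeis~\cite{BdB} for zero scalar curvature, by Fujiki~\cite{fujiki} in
genus one, by LeBrun~\cite{LeB} for negative scalar curvature (through
Seiberg--Witten theory), and by Apostolov--T\o nnesen-Friedman~\cite{AT} in
the remaining cases. In arbitrary rank we know of two earlier proofs. The one
in \cite{ACGT}, which develops an idea of Fujiki, deforms the indecomposable
summands of $E$ to stable bundles, compares their slopes by computing a Futaki
invariant, carries the metric along the deformation by the implicit function
theorem, and then invokes the uniqueness of extremal metrics~\cite{CT,BB}. The
other combines the test configurations of Ross--Thomas~\cite[Thm.~5.13]{RT}
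with the K-polystability of polarized CSC manifolds (see \cite{stoppa,BDL}),
and reaches irrational classes by perturbation; see \cite[Rem.~2]{ACGT}. Each
of them thus rests on a deep general theorem about CSC metrics.

\smallskip

The proof given here looks only at the given metric. Equip $\Sigma$ with a
metric of constant curvature $-\kappa\le0$, scaled so that $u=|\del p|^2$ has
mean value $1$. We show that \emph{every} K\"ahler metric on $P(E)$, with
scalar curvature $2s$, satisfies
\begin{equation}\label{identity}
\int|\nabla\del p|^2+\kappa\int(u-1)^2=-\int s\,(u-1).
\end{equation}
When $s$ is constant the right side is zero. Then $\del p$ is parallel, the
metric is locally a product, and this gives \eqref{flat}.

The starting point of \eqref{identity} is the Bochner formula of
Chern~\cite{chern} and Lu~\cite{lu}; see \cite{zhang} for other uses of it in
integrated form. Turning a curvature integral into intersection numbers is a
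classical device, found already in Apte~\cite{apte}. The closest argument we
know is that of Sha~\cite[\S2]{sha}, who adapts the level set method of
Stern~\cite{stern} to obtain a systolic inequality. Sha integrates the same
Bochner formula for a holomorphic map to a curve of positive genus, rewrites
the Ricci term using the scalar curvatures of the total space and of the
fibres, and discards the term coming from the curvature of the curve. Our
observation is that this term should be kept: on $P(E)$, the vanishing of the
top power of the relative canonical class supplies exactly the constant which
completes it to a square.

\smallskip

The method also applies to extremal metrics of non-constant scalar curvature.

\begin{thm}\label{th:extremal}
Let $E$ be a holomorphic vector bundle over a compact curve of genus $\ge1$.
If some K\"ahler class on $P(E)$ contains an extremal metric, then $E$ is a
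direct sum of stable bundles.
\end{thm}

\begin{rem}
This is the necessity part of \cite[Conj.~1]{ACGT}, and it contains the
necessity part of \cite[Thm.~2]{ACGT}. It was first proved in general by
Apostolov--Keller~\cite{AK}, by way of relative K-polystability. The converse,
namely the existence of extremal metrics in suitable classes, is established
in \cite{ACGT} and is not reproved here. For the question of which classes
occur, see Jubert--Yin~\cite{JY}.
\end{rem}

Section~\ref{s:csc} contains the whole proof of Theorem~\ref{main}.
Section~\ref{s:extremal}, on which it does not depend, proves
Theorem~\ref{th:extremal} by putting a weight into \eqref{identity}.

\section{Proof of Theorem~\ref{main}}\label{s:csc}

Write $M=P(E)$, so that $\dim_\C M=m$. For $m=1$ all three statements are
true, by uniformization, so we assume $m\ge2$.

Let $\omega=\I\sum g_{j\bar k}\,d\xi^j\wedge d\bar\xi^k$ be any K\"ahler form
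on $M$, and put $\omega^{[k]}=\omega^k/k!$. Functions on $M$ are integrated
against $\omega^{[m]}$, and $V=\int1$ is the volume. For real $(1,1)$-forms
$\beta,\gamma$ we set $\Lambda\beta=\sum\beta_{j\bar j}$ and
$\ip{\beta,\gamma}=\sum\beta_{j\bar k}\gamma_{k\bar j}$ in a unitary frame.
Diagonalizing $\beta$ gives the familiar identities
\begin{equation}\label{wedge}
\beta\wedge\omega^{[m-1]}=(\Lambda\beta)\,\omega^{[m]},\qquad
\beta\wedge\gamma\wedge\omega^{[m-2]}
=\bigl(\Lambda\beta\,\Lambda\gamma-\ip{\beta,\gamma}\bigr)\,\omega^{[m]}.
\end{equation}
Let $\rho$ be the Ricci form, $s=\Lambda\rho$ half the riemannian scalar
curvature, and $\Box=\Lambda\I\del\delbar$.

Choose a K\"ahler form $\omega_\Sigma$ on $\Sigma$ with Ricci form
$-\kappa\,\omega_\Sigma$, where $\kappa\ge0$ is constant. Put
\[
\eta=p^*\omega_\Sigma,\qquad \alpha=\del p,\qquad u=|\alpha|^2=\Lambda\eta>0.
\]
Thus $\eta\wedge\eta=0$, and $\alpha$ is a holomorphic $1$-form with values in
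$p^*T^{1,0}\Sigma$. We differentiate $\alpha$ using the Levi-Civita
connections of $M$ and $\Sigma$. Finally, we rescale $\omega_\Sigma$ so that
\begin{equation}\label{normal}
\int u=V.
\end{equation}

The proof of (i)$\Rightarrow$(iii) has three steps. The first is to find the
cohomology class of $\rho$.

\begin{lemma}\label{class}
There is a constant $a>0$ such that $[\rho]=a[\omega-\eta]-\kappa[\eta]$.
\end{lemma}

\begin{proof}
Let $h=c_1(\cO(1))$ and $e=p^*c_1(E)$. By the projective bundle formula,
$H^2(M,\R)$ has basis $h,[\eta]$, and $h^m+e\,h^{m-1}=0$. The Euler sequence
\[
0\to\cO\to p^*E\otimes\cO(1)\to\cV\to0
\]
for the vertical tangent bundle $\cV$ gives $c_1(\cV)=mh+e$. Since $e^2=0$,
\[
c_1(\cV)^m=m^m(h^m+e\,h^{m-1})=0.
\]
The classes $[\omega],[\eta]$ also form a basis of $H^2(M,\R)$, so we may
write $2\pi c_1(\cV)=[\rho+\kappa\eta]$ as $a[\omega]-b[\eta]$. Restriction to
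a fibre shows that $a>0$. By \eqref{wedge} and \eqref{normal},
\[
0=\frac1{m!}\int_M(a\omega-b\eta)^m=a^{m-1}(a-b)V,
\]
and therefore $b=a$.
\end{proof}

The second step is the integral identity.

\begin{prop}\label{p:identity}
Every K\"ahler metric on $M$ satisfies
\[
\int|\nabla\alpha|^2+\kappa\int(u-1)^2=-\int s\,(u-1).
\]
\end{prop}

\begin{proof}
The Chern--Lu formula for $p$ reads
\begin{equation}\label{bochner}
\Box u=|\nabla\alpha|^2+\ip{\rho,\eta}+\kappa u^2.
\end{equation}
To check it, take holomorphic normal coordinates at a point of $M$ and at its
image, and write $\omega_\Sigma=\I\lambda\,d\zeta\wedge d\bar\zeta$. Then
$u=\sum g^{j\bar k}\,\del_jp\,\overline{\del_kp}\;\lambda(p)$. At the centre
the first derivatives of $g$ and $\lambda$ vanish, while
$(\nabla\alpha)_{jk}=\del_j\del_kp$, $\Box g^{j\bar k}=\rho_{k\bar j}$ and
$\lambda_{\zeta\bar\zeta}=\kappa$. These give the three terms of
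\eqref{bochner}.

Now \eqref{wedge}, \eqref{normal} and Lemma~\ref{class} give
\begin{align*}
\int\bigl(su-\ip{\rho,\eta}\bigr)
 &=\int_M\rho\wedge\eta\wedge\omega^{[m-2]}=a(m-1)V,\\
\int s&=\int_M\rho\wedge\omega^{[m-1]}=a(m-1)V-\kappa V.
\end{align*}
Subtracting, we get $\int\ip{\rho,\eta}=\int s(u-1)-\kappa V$. So the integral
of \eqref{bochner} is
\[
0=\int|\nabla\alpha|^2+\int s(u-1)+\kappa\int(u^2-1),
\]
and $\int(u^2-1)=\int(u-1)^2$ by \eqref{normal}.
\end{proof}

The third step is a standard holonomy argument; compare
\cite[Lemma~8]{fujiki}.

\begin{lemma}\label{parallel}
If $\nabla\alpha=0$, then $E$ is polystable.
\end{lemma}

\begin{proof}
The vertical distribution $\cV=\ker\alpha$ is parallel and complex, and hence
so is $\cH=\cV^\perp$. By the local de Rham theorem, $M$ is locally the
K\"ahler product of a leaf of $\cH$ and a leaf of $\cV$. The fibres of $p$ are
compact, so paths in $\Sigma$ can be lifted along $\cH$. Thus $\cH$ is a flat
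holomorphic connection on $M\to\Sigma$ whose transport maps are holomorphic
isometries between the fibres. Transport from one fibre $F\cong\C P^{m-1}$
then gives a biholomorphism $M\cong\tilde\Sigma\times_\sigma F$ over $\Sigma$,
where $\sigma$ takes values in the group $G$ of holomorphic isometries of
$(F,\omega|_F)$.

The group $G\subset PGL(m,\C)$ is compact. Its preimage in $SL(m,\C)$ is
therefore compact, and preserves a hermitian inner product. Hence $G$ is
conjugate to a subgroup of $PU(m)$, and \eqref{flat} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(iii). If $s$ is constant, then $\int s(u-1)=0$ by
\eqref{normal}. As $\kappa\ge0$, Proposition~\ref{p:identity} gives
$\nabla\alpha=0$, and Lemma~\ref{parallel} applies.

(iii)$\Rightarrow$(ii). By \eqref{flat}, the Fubini--Study form of
$\C P^{m-1}$ descends to a closed form $\FS$ on $M$, with $\FS^m=0$. Any
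K\"ahler class can be written as $x[\FS]+y[\eta]$. Restriction to a fibre
gives $x>0$. The volume of the class is
$x^{m-1}y\int_M\eta\wedge\FS^{[m-1]}$, so $y>0$ as well. Then $x\FS+y\eta$ is
a K\"ahler form in the class, and is locally a product of CSC metrics.

(ii)$\Rightarrow$(i). The manifold $M$ is projective, so it has a K\"ahler
class.
\end{proof}

\begin{rem}
One also recovers the formulation in \cite{ACGT} that every CSC K\"ahler
metric on $M$ is locally symmetric. Indeed, $\nabla\alpha=0$ forces $u=1$, so
the horizontal factor of the local product is $\omega_\Sigma$. The vertical
factor is then a CSC metric on $\C P^{m-1}$. By Calabi's theorem, recalled in
\S\ref{s:end}, it is invariant under a conjugate of $PU(m)$, so it is a
Fubini--Study metric.
\end{rem}

\section{Proof of Theorem~\ref{th:extremal}}\label{s:extremal}

For the metrics given by the generalized Calabi construction
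\cite[\S3]{ACGT}, the function $u$ is the reciprocal of a Killing potential.
We shall find a potential $f$ which plays this role on average for an
arbitrary torus-invariant metric, and then integrate \eqref{bochner} against
$f^2$. We keep the notation of Section~\ref{s:csc}, and again assume $m\ge2$.

\subsection{The weight}

Write $E=\bigoplus_{i=0}^\ell E_i$ with $E_i$ indecomposable of rank $r_i$.
Multiplication by unit scalars on the summands defines an action of a torus
$\T$ on $M$. Let $X_i$ be the holomorphic $(1,0)$-field on $M$ induced by the
Euler field of $E_i$. These fields are vertical and their sum is zero.

Let $\omega$ be any $\T$-invariant K\"ahler form, scaled so that its class
restricts to $2\pi h$ on a fibre, and normalize $\omega_\Sigma$ by
\eqref{normal}. Then $[\omega]=2\pi h+k[\eta]$ for some $k\in\R$, and $a=m$ in
Lemma~\ref{class}. Give $E$ a hermitian metric for which the $E_i$ are
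orthogonal. The expressions
\[
\omega_0=\I\del\delbar\log|v|^2+k\eta,\qquad z_i^0=|v_i|^2/|v|^2,
\]
in $v=(v_0,\dots,v_\ell)\in E\setminus0$ descend to $M$. By the
$\del\delbar$-lemma, $\omega=\omega_0+\I\del\delbar\psi$ with $\psi$ real and
$\T$-invariant. Put $\omega_t=\omega_0+t\I\del\delbar\psi$ and
$z_i^t=z_i^0+tX_i\psi$. The forms $\omega_t$ need not be positive. The
functions $z^t_i$ are real, and
\[
\iota_{X_i}\omega_t=\I\delbar z_i^t,\qquad \sum_i z_i^t=1.
\]
We write $z=(z_0,\dots,z_\ell)$ for $z^1$, the momentum map of $\omega$.

Let $(\theta,n)$ be either $(1,m)$ or $(\eta,m-1)$. For a polynomial $w$ in
$\ell+1$ variables, with partial derivatives $w_i$, and a smooth function
$\chi$ on $M$, we have
\begin{equation}\label{parts}
\int_M w(z^t)\,\I\del\delbar\chi\wedge\theta\wedge\omega_t^{[n-1]}
=-\sum_i\int_M w_i(z^t)\,(X_i\chi)\,\theta\wedge\omega_t^{[n]}.
\end{equation}
Indeed, by Stokes' theorem the left side equals
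$\sum_i\int_M w_i(z^t)\,\iota_{X_i}\omega_t\wedge\del\chi\wedge\theta\wedge
\omega_t^{[n-1]}$. The form $\del\chi\wedge\theta\wedge\omega_t^{[n]}$ is zero
for reasons of degree. Contracting it with $X_i$ and using
$\iota_{X_i}\theta=0$ gives \eqref{parts}.

The next lemma is a computation of Duistermaat--Heckman measures~\cite{DH}.

\begin{lemma}\label{weight}
There are real constants $c_i$, with $\sum r_ic_i=m$, such that
$f=\sum c_iz_i$ satisfies $\int w(z)\,(fu-1)=0$ for every polynomial $w$.
\end{lemma}

\begin{proof}
By \eqref{parts} with $\chi=\psi$, the integrals
$\int_Mw(z^t)\,\theta\wedge\omega_t^{[n]}$ do not depend on $t$. So the
required identity is equivalent to
\begin{equation}\label{model}
\int_M w(z^0)\,\omega_0^{[m]}
=\int_M w(z^0)\Bigl(\sum_i c_iz_i^0\Bigr)\,\eta\wedge\omega_0^{[m-1]}.
\end{equation}
Write the Chern curvature of $E_i$ as $-\I K_i\,\omega_\Sigma$. Near
$x\in\Sigma$ choose holomorphic frames of the $E_i$ which are unitary to first
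order at $x$. At the points of the fibre over $x$ we then have
\[
\omega_0=\FS+q\,\eta,\qquad q=k-\sum_i\ip{K_iv_i,v_i}/|v|^2,
\]
so that $\omega_0^{[m]}=q\,\eta\wedge\omega_0^{[m-1]}$. Integrate first over
the fibres. The group $\prod U(r_i)$ preserves $z^0$ and $\FS$, and averaging
over it replaces $q$ by $\sum_i(k-\trace K_i/r_i)\,z_i^0$. The fibre integral
of $w(z^0)z^0_i$ does not depend on $x$. Hence \eqref{model} holds with $c_i$
the mean value of $k-\trace K_i/r_i$ over $\Sigma$.

Finally, $z_i^0$ has mean value $r_i/m$ on each fibre. So \eqref{model} with
$w=1$, together with \eqref{normal}, gives $\sum r_ic_i=m$.
\end{proof}

\subsection{The weighted identity}

When $\ell=0$ we have $f=1$, and the following is
Proposition~\ref{p:identity}.

\begin{prop}\label{p:weighted}
Let $S=f\,\nabla\alpha+\del f\otimes\alpha+\alpha\otimes\del f$. Then
\[
\int|S|^2+\kappa\int(fu-1)^2=-\int sf\,(fu-1).
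\]
\end{prop}

\begin{proof}
The field $X=\sum c_iX_i$ is the $(1,0)$-gradient of $f$. It is vertical, so
$\del f$ is orthogonal to $\alpha$. The tensor $\nabla\alpha$ is symmetric,
$\del_ju=\sum_k(\nabla\alpha)_{jk}\bar\alpha_k$ in unitary frames, and $Xu$ is
real because $u$ is $\T$-invariant. Therefore
\[
|S|^2=f^2|\nabla\alpha|^2+4f\,Xu+2u|\del f|^2.
\]
Integration by parts gives $\int f^2\,\Box u=-2\int f\,Xu$ and
$\int fu\,\Box f=-\int(f\,Xu+u|\del f|^2)$. Using \eqref{bochner}, we obtain
\[
\int|S|^2+\kappa\int f^2u^2=-\int f^2\ip{\rho,\eta}-2\int fu\,\Box f.
\]
By \eqref{wedge}, this says
\begin{equation}\label{weighted}
\int|S|^2+\kappa\int f^2u^2+\int sf^2u=Q,
\end{equation}
where $Q=\int_Mf^2\rho\wedge\eta\wedge\omega^{[m-2]}-2\int fu\,\Box f$.

We evaluate $Q$ with a Ricci potential, as one does on Fano
manifolds~\cite{futaki}. By Lemma~\ref{class} there is a real function $\phi$
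with
\begin{equation}\label{potential}
\rho=m\omega-(m+\kappa)\eta+\I\del\delbar\phi.
\end{equation}
In holomorphic coordinates $\Box f=\sum\del_jX^j+X(\log\det g)$, whence
$\iota_X\rho=-\I\delbar\,\Box f$. Contracting \eqref{potential} with $X$ thus
shows that $\Box f+X\phi+mf$ is holomorphic, and so constant. At a point of
$P(E_0)$ all the $X_i$ vanish, $f=c_0$, and $\Box f$ is the trace
$\sum r_i(c_i-c_0)=m-mc_0$ of the linearization of $X$. Hence
\begin{equation}\label{eigen}
\Box f+X\phi=m(1-f).
\end{equation}
Lemma~\ref{weight} gives $\int fu=V$ and $\int f^2u=\int f$. Combining these
with \eqref{potential}, \eqref{eigen} and \eqref{parts} (for $t=1$ and
$\chi=\phi$), we find
\begin{align*}
Q&=m(m-1)\int f^2u-2\int fu\,(X\phi+\Box f)=m(m+1)\int f-2mV,\\
\int sf&=m^2\int f-(m+\kappa)V-\int X\phi=m(m+1)\int f-2mV-\kappa V.
\end{align*}
So $Q=\int sf+\kappa V$. Substitute this in \eqref{weighted}, and note that
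$\int f^2u^2-V=\int(fu-1)^2$.
\end{proof}

\subsection{End of the proof}\label{s:end}

Suppose that $\omega$ is extremal. By a theorem of Calabi~\cite{cal-two},
\emph{the identity component of the group of holomorphic isometries of an
extremal metric on a compact complex manifold $M$ is a maximal compact
subgroup of ${\rm Aut}_0(M)$}. Maximal compact subgroups of a connected Lie
group are conjugate. After pulling $\omega$ back by an automorphism and
rescaling, we may therefore assume that it is $\T$-invariant and normalized as
above.

We claim that $s$ is an affine function of $z$; the argument follows
\cite[Lemma~1]{ACGT}. The $(1,0)$-gradient $Y$ of $s$ is holomorphic and has a
zero. It projects to a holomorphic vector field on $\Sigma$ with a zero, which
vanishes identically because the genus is positive. So $Y$ is vertical, and by
the Euler sequence it is induced by a unique trace-free holomorphic
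endomorphism $A$ of $E$. As $Y$ is $\T$-invariant, $A$ preserves each $E_i$.
As $\exp(\I tA)$, $t\in\R$, acts on the fibres by isometries, $A$ is
everywhere diagonalizable. Its characteristic polynomial has holomorphic,
hence constant, coefficients, so its eigenspaces form holomorphic subbundles.
Since $E_i$ is indecomposable, $A$ acts on it by a constant $a_i$. Thus
$Y=\sum a_iX_i$, and $s-\sum a_iz_i$ is constant, as claimed.

It follows that $sf$ is a polynomial in $z$. By Lemma~\ref{weight} and
Proposition~\ref{p:weighted}, $S=0$. Then
$\del_j(fu)=\sum_kS_{jk}\bar\alpha_k=0$, so $fu$ equals its mean value $1$. In
particular $f$ has no zeros.

Consider a summand $E_i$ of rank $\ge2$; line bundles are already stable. At
the points of $P(E_i)$ we have $X=0$, so $\del f=0$, and $S=0$ gives
$\nabla\alpha=0$ there. Moreover $P(E_i)$ is totally geodesic, being a
component of the fixed point set of $\T$. Hence the projection
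$P(E_i)\to\Sigma$ has parallel differential for the induced K\"ahler metric.
By Lemma~\ref{parallel}, $E_i$ is polystable, and since it is indecomposable
it is stable. \qed

\end{document}
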